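\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\uu}{\bm{u}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniqueness and Stability for a $2$-D Riemann Problem]
{Uniqueness and Stability of Transonic Solutions of \\ a Two-Dimensional Riemann Problem \\ for the Pressure Gradient System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
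We study the two-dimensional Riemann problem with two shocks and two vortex sheets for the pressure gradient system. Chen, Wang, and Zhu constructed a global self-similar solution in which the two shocks are joined by a transonic diffracted shock. We prove that this solution is unique, for all angles and shock strengths, among the self-similar weak solutions with bounded pressure and locally finite energy whose supersonic states are those of the planar waves. Nothing is assumed about the regularity, topology, convexity, or symmetry of the subsonic set. We also show that the shock position is a locally Lipschitz function of the Riemann data, and that the diffracted shock is analytic and has positive curvature. Finally, we compute the pressure gradient at the origin explicitly and deduce that the velocity has a logarithmic singularity there. In fact, this Riemann problem has no bounded self-similar weak solution with pressure bounded away from zero.
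\end{abstract}

\maketitle

\section{Introduction}

The flux of the two-dimensional (2-D) Euler equations is the sum of a convective part and a part due to the pressure. Keeping only the second part and normalizing the density, one obtains the pressure gradient system
\begin{equation}\label{pgs}
\begin{cases}
\uu_t+\nabla_{\rm x}p=0,\\[2pt]
E_t+\dv_{\rm x}(p\uu)=0,
\end{cases}
\qquad E=\frac{|\uu|^2}{2}+p,
\end{equation}
for the velocity $\uu\in\mathbb{R}^2$ and the pressure $p$. It arises in flux-splitting schemes and as an asymptotic model for slow flows with a large adiabatic exponent; see \cite{LZY,ZhengBook}.

In one space dimension, the Riemann problem has a classical theory of existence and uniqueness; see \cite{Dafermos}. In two dimensions, self-similar solutions satisfy equations of mixed type, and their curved shocks are free boundaries. The wave patterns for \eqref{pgs} were classified, by characteristic analysis and numerical computation, in Zhang-Li-Zhang \cite{ZLZ}.

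We consider the following pattern. A state $(1)$ with pressure $p_1$ fills a sector of opening $\pi-2\alpha$, and three states with a common pressure $p_2<p_1$ fill the rest of the plane. Each side of the first sector emits a planar shock, and the other two initial discontinuities are vortex sheets. Zheng \cite{Zheng} solved this problem for small $\alpha$. Chen-Wang-Zhu \cite{CWZ} solved it for every $\alpha\in(0,\frac\pi2)$; also see the survey \cite{ChenSurvey}. In their solution, the planar shocks end on the sonic circle of state $(1)$ and are connected inside it by a convex transonic shock. The construction uses the Schauder fixed point theorem, so it does not show that the solution is unique or that it depends continuously on the data. As far as we know, both questions have remained open.

The closest uniqueness results concern potential flow. Chen-Feldman-Xiang \cite{CFXu} obtained the uniqueness and stability of the regular shock reflections of \cite{CFbook} by continuation in the wedge angle. Their class consists of piecewise smooth solutions with a prescribed structure and a convex transonic shock; see also \cite{CFXc}. For steady flow, Chen-Yuan \cite{ChenYuan} and Liu-Yuan \cite{LiuYuan} proved the uniqueness of flat and spherical transonic shocks among piecewise smooth solutions, by comparison with explicit solutions. On the other hand, entropy solutions of multidimensional Riemann problems with shocks for the Euler equations are not unique in general \cite{CDK,KKMM}.

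The purpose of this paper is to prove uniqueness and stability for the problem of \cite{CWZ} over the whole range of the data. We do so in a class of weak solutions with no prescribed shock curve. The only structural hypothesis is that, at almost every supersonic point, the solution is in one of the states of the planar waves. The subsonic set may be any measurable set, and no entropy condition is imposed. We also determine the behavior of the velocity at the origin, which was left undecided in \cite[\S5]{CWZ}. It is unbounded, as is known to happen in linear acoustics \cite{AG,BK}.

Two limits of the result should be noted. We quote the existence theorem of \cite{CWZ}, and we use its solution to build barriers. We do not decide whether uniqueness still holds among all self-similar entropy solutions, where nonconstant supersonic regions are allowed.

The paper is organized as follows. In \S\ref{sec2}, we introduce a potential, state the main theorem, and describe the strategy. In \S\ref{sec3}, we analyze the diffracted shock and construct the barriers. In \S\ref{sec4}, we derive pointwise conditions for weak solutions. Uniqueness is proved in \S\ref{sec5}. Stability and the singularity of the velocity are treated in \S\ref{sec6}.

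\section{Reformulation of the Riemann Problem and Main Theorem}\label{sec2}

We write $X=(\xi,\eta)={\rm x}/t$ for the self-similar variables, $(r,\theta)$ for their polar coordinates, and
$$
D=X\cdot\nabla=r\partial_r,\qquad B_\rho=\{r<\rho\},\qquad y_\pm=\max\{\pm y,0\}.
$$
The length measure on a curve $\Gamma$ is denoted by $\delta_\Gamma$. For self-similar solutions, \eqref{pgs} reads
\begin{equation}\label{ss}
D\uu=\nabla p,\qquad DE=\dv(p\uu).
\end{equation}
A state is subsonic if $p>r^2$ and supersonic if $p<r^2$.

\subsection{Planar waves and classes of solutions}

Fix $p_1>p_2>0$ and $\alpha\in(0,\frac\pi2)$. Set $r_i=\sqrt{p_i}$ and
$$
G(\sigma)=2\Big(\sigma-\frac{p_2}{\sigma}\Big)\qquad\text{for }\sigma>0 .
$$
This function is increasing. Consider a shock with unit normal $n$ that runs into the pressure $p_2$ with speed $\sigma=X\cdot n>r_2$. By the Rankine-Hugoniot conditions, it raises the pressure to $2\sigma^2-p_2$ and adds $G(\sigma)n$ to the velocity. Let
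\begin{gather*}
\sigma_1=\sqrt{\tfrac{p_1+p_2}{2}},\qquad g_1=G(\sigma_1)=\frac{p_1-p_2}{\sigma_1},\qquad m=2g_1\sin\alpha,\\
n(\omega)=(\sin\omega,-\cos\omega),\qquad N(X)=\max_\pm X\cdot n(\pm\alpha)=|\xi|\sin\alpha-\eta\cos\alpha .
\end{gather*}
State $(1)$ initially fills the sector $\Sigma=\{N<0\}$. The Riemann data $U_0=(\uu_0,p_0)$ are constant in each of finitely many sectors and satisfy
\begin{equation}\label{data}
p_0=p_1\ \text{ in }\Sigma,\qquad p_0=p_2\ \text{ outside }\Sigma,\qquad \dv\uu_0=-g_1\delta_{\partial\Sigma}.
\end{equation}
Since the normal velocity is continuous across a vortex sheet, \eqref{data} includes the four-state data of \cite{CWZ}, where $\alpha$ is called $\alpha_1$. It allows any number of vortex sheets in arbitrary positions.

The state behind the planar shocks is
$$
U_1:=(\uu_0+g_1\nabla N_+,\ p_1).
$$
This is the constant state $(1)$, apart from the jumps across the vortex sheets. Outside the sonic circle $\{r=r_1\}$, it occupies the region
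\begin{equation}\label{Lambda}
\Lambda=\Big\{r>r_1,\ \big|\theta-\tfrac\pi2\big|<\pi-\alpha-\arccos\frac{\sigma_1}{r}\Big\}.
\end{equation}
The boundary of $\Lambda$ consists of the two planar shocks and an open arc $\Gso$ of the sonic circle. The endpoints $P_1$ and $P_3$ of this arc have the polar angles $\theta_{1,3}=\frac{3\pi}2\pm(\alpha+\arccos\frac{\sigma_1}{r_1})$.

\begin{definition}
A \emph{weak solution} is a pair $U=(\uu,p)\in L^2_{\rm loc}(\mathbb{R}^2)\times L^\infty(\mathbb{R}^2)$ that satisfies \eqref{ss} in distributions and for which $U(\cdot/t)\to U_0$ in distributions as $t\to0+$. It is \emph{transonic} if, for almost every $X$ with $p(X)<|X|^2$,
\begin{equation}\label{T}
\text{either}\quad U(X)=U_0(X),\qquad\text{or}\quad X\in\Lambda\ \text{ and }\ U(X)=U_1(X).
\end{equation}
\end{definition}

\begin{definition}
A weak solution is \emph{regular} if there are $\beta\in(0,1)$ and a curve $\Gsh=\{r=R(\theta),\ \theta_3<\theta<\theta_1\}$ from $P_3$ to $P_1$, with
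$$
R\in C^{2,\beta}((\theta_3,\theta_1))\cap C^1([\theta_3,\theta_1]),\qquad r_2<R<r_1\ \text{ in }(\theta_3,\theta_1),
$$
such that the domain $\Omega$ enclosed by $\Gsh$ and $\overline{\Gso}$ has the following properties:
\begin{enumerate}
\item[(R1)] $U=U_1$ in $\Lambda$, and $U=U_0$ outside $\cD:=\Omega\cup\Gso\cup\Lambda$;
\item[(R2)] $p\in C^{2,\beta}(\Omega)\cap C^\beta(\overline\Omega)$, $\,p_2<p\le p_1$ in $\overline\Omega$, and $p>r^2$ in $\Omega\cup\Gsh$;
\item[(R3)] $U(X)-U_1(X)\to0$ as $X\in\Omega$ approaches $\overline{\Gso}$.
\end{enumerate}
We denote by $P_2$ the point of $\Gsh$ on the $\eta$--axis.
\end{definition}

Regular solutions are transonic. The existence result that we use is the following.

\begin{theorem}[Chen-Wang-Zhu \cite{CWZ}]\label{thmCWZ}
For all $p_1>p_2>0$ and $\alpha\in(0,\frac\pi2)$, the four-state Riemann problem has a regular solution.
\end{theorem}

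This is Theorems 2.1 and 5.1 of \cite{CWZ}, together with the pressure bounds in Lemmas 3.3--3.4 there. As in that paper, the continuity of the velocity is understood up to the constant jumps across the vortex sheets.

\subsection{Reformulation of the Riemann problem in terms of a potential}

Let $L=\{\xi=0,\ \eta\ge0\}$ and $\bm a=\uu_0+g_1\nabla N_-$. By \eqref{data},
\begin{equation}\label{diva}
D\bm a=0,\qquad \dv\bm a=-m\delta_L .
\end{equation}
The \emph{potential} of a weak solution is its time-averaged pressure, with an explicit correction in $\Sigma$:
\begin{equation}\label{deff}
f(X)=\int_0^1p(X/s)\,\dd s+g_1N_-(X).
\end{equation}

\begin{lemma}\label{lempot}
The potential belongs to $H^1_{\rm loc}\cap L^\infty_{\rm loc}$, is continuous away from the origin, and satisfies
\begin{equation}\label{pu}
p=f-Df,\qquad \uu=\bm a-\nabla f .
\end{equation}
In the sense of distributions in $\mathbb{R}^2\setminus L$,
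\begin{equation}\label{eqf}
\dv(p\nabla f)+D\big(p+\tfrac12|\nabla f|^2\big)=0 .
\end{equation}
The function $f+\frac m2|\xi|$ satisfies \eqref{eqf} in $\{\eta>0\}$.
\end{lemma}

\begin{proof}
The first identity in \eqref{pu} follows from \eqref{deff}. The second follows by integrating the first equation of \eqref{pgs} in time. In an annulus, $f_r$ is bounded and $f_\theta\in L^2$. Averaging over a radial interval of length $h$ gives
$$
|f(r,\theta)-f(r,\theta')|\le Ch+C\big(|\theta-\theta'|/h\big)^{1/2},
$$
so $f$ has a continuous representative there.

Let $\bm z$ be a bounded vector field with $D\bm z=0$. Where $\dv\bm z=0$, we have
\begin{equation}\label{gauge}
D(\bm z\cdot\nabla f)=D\dv(f\bm z)=\dv\big((Df-f)\bm z\big)=-\dv(p\bm z).
\end{equation}
With $\bm z=\bm a$, this turns the second equation of \eqref{ss} into \eqref{eqf}. In $\{\eta>0\}$, we use $\bm z=\bm a+\frac m2\nabla|\xi|$ and $f+\frac m2|\xi|$ instead.
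\end{proof}

By \eqref{gauge}, adding such a divergence-free field $\bm z$ to both $\uu_0$ and $\uu$ gives another weak solution. Hence Theorem \ref{thmCWZ} holds for all data \eqref{data}. Moreover, $f=p+X\cdot(\bm a-\uu)$, so that, almost everywhere,
\begin{equation}\label{states}
f=f_1:=p_1-g_1N\ \text{ on }\{U=U_1\},\qquad f=p_2\ \text{ on }\{U=U_0\}\setminus\Sigma .
\end{equation}

For $\varphi\in C^2$, the left-hand side of \eqref{eqf} equals
\begin{equation}\label{Q}
\cQ[\varphi]:=p_\varphi\Delta\varphi+Dp_\varphi=p_\varphi\Delta\varphi-r^2\varphi_{rr},
\qquad p_\varphi:=\varphi-D\varphi .
\end{equation}
This operator is elliptic where $p_\varphi>r^2$. We call $\varphi$ an \emph{$m$-test function} at $P\ne0$ if either $P\notin L$ and $\varphi$ is $C^2$ near $P$, or $P\in L$ and $\varphi+\frac m2|\xi|$ is $C^2$ near $P$. In both cases, $p_\varphi$ and $\cQ[\varphi]$ extend continuously to a neighborhood of $P$.

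For integral estimates, we use the variables $(t,\theta)$ with $t=1/r$, and the unknown $V=f/r$. Then $\partial V:=(V_t,V_\theta)=(p,f_\theta/r)$ and $f_r=V-tp$. After multiplication by $r$, equation \eqref{eqf} becomes
$$
\tfrac12t^2(p^2)_t-tp^2-\big(p+\tfrac12V_\theta^2\big)_t+(pV_\theta)_\theta+pV=0 .
$$
Multiplying this by $t^{-4}$, we obtain
\begin{equation}\label{eqV}
\dv_{(t,\theta)}A[V]+b[V]=0,
\end{equation}
where, for $\partial V=(p,q)$,
$$
A[V]=\Big(\frac{p^2}{2t^2}-\frac{2p+q^2}{2t^4},\ \frac{pq}{t^4}\Big),\qquad
b[V]=\frac{pV}{t^4}-\frac{4p+2q^2}{t^5}.
$$
For $V=\varphi/r$ with $\varphi\in C^2$, the left-hand side of \eqref{eqV} is $r^5\cQ[\varphi]$. By mollification, \eqref{eqV} can be tested with any continuous, compactly supported $\zeta$ such that $\zeta_t\in L^\infty$ and $\zeta_\theta\in L^2$.

The undisturbed gas corresponds to the solution $V_0=p_2t$. Suppose that $\varphi(P)=p_2$ and $\nabla\varphi(P)=-gn$, where $g>0$, $|n|=1$, and $\sigma=P\cdot n>0$. Then $p_\varphi(P)=p_2+g\sigma$, and $\Phi=\varphi/r$ satisfies
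\begin{equation}\label{RH}
(A[\Phi]-A[V_0])\cdot\partial(\Phi-V_0)=\tfrac12r^4g^2\sigma\,\big(g-G(\sigma)\big)\qquad\text{at }P .
\end{equation}
Thus the Riemann problem becomes a one-phase free boundary problem, with the condition $|\nabla f|=G(X\cdot n)$ on $\partial\{f>p_2\}$.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $p_1>p_2>0$ and $\alpha\in(0,\frac\pi2)$, and let the Riemann data satisfy \eqref{data}. Then there is exactly one transonic weak solution. It is regular and has the following properties{\rm:}
\begin{enumerate}[\rm(i)]
\item The pressure is even in $\xi$ and depends only on $(p_1,p_2,\alpha)$.

\item The curve $\Gsh$ is analytic, $p$ is analytic in $\Omega$ up to $\Gsh$, and the curvature of $\Gsh$ is positive at every point, including $P_2$.

\item Let $(p_1,p_2,\alpha)$ and $(\hat p_1,\hat p_2,\hat\alpha)$ lie at distance $\delta$ in a compact set $\mathcal C$ of admissible parameters. Let $\rho>\max_{\mathcal C}r_1$, and write $\cD\cap B_\rho=\{r<R_\rho(\theta)\}$. Then the two solutions satisfy
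\begin{gather}
\|f-\hat f\|_{L^\infty(B_\rho)}+\|R_\rho-\hat R_\rho\|_{L^\infty}\le C\delta,\label{stab1}\\
\big\|(\uu-\uu_0,p)-(\hat\uu-\hat\uu_0,\hat p)\big\|_{L^2(B_\rho)}\le C\delta^{1/3},\label{stab2}
\end{gather}
where $C$ depends only on $\mathcal C$ and $\rho$.

\item At the origin,
$$
\nabla p(0)=\Big(0,\ \frac{(p_1-p_2)\sin\alpha}{\pi\sigma_1}\Big),\qquad
\uu=\nabla p(0)\ln r+O(1)\quad\text{as }r\to0 .
$$
\end{enumerate}
Moreover, every weak solution with $\operatorname{ess\,inf}p>0$, transonic or not, has a velocity that is unbounded near the origin.
\end{theorem}

\subsection{Main strategies}

The system is invariant under the scaling
\begin{equation}\label{scaling}
f_\lambda(X)=\lambda^2f(X/\lambda),\qquad (p_1,p_2,\alpha,m)\mapsto(\lambda^2p_1,\lambda^2p_2,\alpha,\lambda m).
\end{equation}
We compare a weak solution with the rescalings of a regular one, in the spirit of Lavrentiev's principle for the Bernoulli problem. There are three steps.

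\begin{enumerate}[Step 1.]
\item The derivative boundary condition for $p$ used in \cite{Zheng,CWZ} is not oblique at $P_2$. We observe that the quotient $f_\eta/(p-p_2)$ satisfies a condition that is oblique on all of $\Gsh$. Its level sets then show that the curvature is positive. The idea of obtaining shock convexity from global maximum principles for derivatives of a potential is due to \cite{CFXc}. Convexity allows us to continue $f$ beyond the shock as a supersolution.

\item We show that a transonic weak solution satisfies the equation and the free boundary condition in the viscosity sense of Caffarelli; see \cite{CS}. For this we truncate the flux in the supersonic range, a device used for transonic shocks in \cite{CF03}. The resulting equation has the structure of the dam problem \cite{CC}, and no regularity of the free boundary is needed.

\item We decrease $\lambda$ to $1$ to obtain an upper bound. This yields the symmetry of the regular solution, and then a lower bound for $|\nabla f|$ by a hodograph argument. That bound makes $f_\lambda$ a subsolution for $\lambda<1$.
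\end{enumerate}

\section{Analyticity and Convexity of the Diffracted Shock}\label{sec3}

In this section, $f$ is the potential of a regular solution, which is not assumed to be symmetric. By \eqref{deff}, \eqref{pu}, and \eqref{states}, $f$ is continuous, $f(0)=p(0)$, and
$$
f=f_1\ \text{ in }\overline\Lambda,\qquad f>p_2\ \text{ in }\cD,\qquad f=p_2\ \text{ outside }\cD .
$$
By (R3), $\nabla(f-f_1)\to0$ at $\overline{\Gso}$.

On $\Gsh$, let $n=n(\omega)$ be the outer normal, $\tau=n'(\omega)$ the tangent, and $\kappa=\partial_\tau\omega$ the curvature. We write $X=\sigma n+s\tau$, so that $\sigma>0$ and $\partial_\tau\sigma=\kappa s$.

\begin{lemma}\label{lemreg}
The function $f$ is analytic in $\Omega\setminus L$, and $f+\frac m2|\xi|$ is analytic in $\Omega\cap\{\eta>0\}$. They satisfy $\cQ=0$. The curve $\Gsh$ is analytic, $f|_\Omega$ extends analytically across it, and
\begin{equation}\label{onshock}
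\nabla f=-G(\sigma)n,\qquad \nabla^2f\,\tau=-\kappa\big(G(\sigma)\tau+sG'(\sigma)n\big)\qquad\text{on }\Gsh .
\end{equation}
Furthermore,
\begin{equation}\label{origin}
\nabla f=-\nabla p(0)\ln r+O(1)\quad\text{as }r\to0,\qquad p_\eta(0)=\frac m{2\pi}.
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega\setminus L$, we have $V_t=p\in C^{2,\beta}$ and $(\frac12V_\theta^2)_t=V_\theta p_\theta$. Hence \eqref{eqV} shows that $V_{\theta\theta}$ is continuous. Thus $f$ is a classical solution of the analytic elliptic equation $\cQ[f]=0$, and it is analytic. The same argument applies to $f+\frac m2|\xi|$.

Regard $\cQ[f]=0$ as a linear equation with $C^\beta$ coefficients. Since $f=p_2$ on $\Gsh$, Lemma 6.18 of \cite{GT} shows that $f$ is $C^{2,\beta}$ up to $\Gsh$. There $\nabla f=-gn$ with $g=(p-p_2)/\sigma>0$. The jump condition for \eqref{eqV} and identity \eqref{RH} give $g=G(\sigma)$. Tangential differentiation completes the proof of \eqref{onshock}.

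We now use a theorem of Kinderlehrer-Nirenberg \cite{KN}. Suppose that $v$ solves an analytic elliptic equation and is $C^2$ up to a $C^1$ boundary arc, on which $v=0$, $\nabla v\neq0$, and $\Psi(X,\nabla v)=0$. If $\Psi(X,q)$ is analytic and $n\cdot\nabla_q\Psi\ne0$, then the arc is analytic. This applies to $v=f-p_2$ and $\Psi=|q|-G(-X\cdot q/|q|)$, because $q\cdot\nabla_q\Psi=|q|$. Analyticity of $f$ up to the arc then follows from the boundary regularity for the analytic Dirichlet problem \cite{Morrey}.

Integrating $D\nabla f=-\nabla p$ along rays gives the first part of \eqref{origin}. In particular, no point mass arises at the origin in the equation
\begin{equation}\label{poisson}
\Delta f+D\ln p=-m\delta_L\qquad\text{in }\Omega .
\end{equation}
Differentiating in $\eta$, we see that $\Delta f_\eta+m\delta_0$ is bounded near the origin. Hence $f_\eta=-\frac m{2\pi}\ln r+O(1)$, which gives the second part.
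\end{proof}

\begin{proposition}\label{propconvex}
The curvature $\kappa$ is positive on $\Gsh$.
\end{proposition}

\begin{proof}
1. Let $\mathcal Lz=\Delta z-(D+1)(Dz/p)$. This operator is elliptic in $\Omega\cup\Gsh$ and has no term of order zero. Apply $D+1$ and $\partial_\eta$ to \eqref{poisson}, and use $(D+1)\Delta f=-\Delta p$ and $p_\eta=-Df_\eta$. This gives $\mathcal Lp=\mathcal Lf_\eta=0$ in $\Omega\setminus\{0\}$, where both functions are analytic. Therefore
$$
Y=\frac{f_\eta}{p-p_2}
$$
solves a homogeneous elliptic equation with no term of order zero. It equals $Y_1=\frac{\cos\alpha}{\sigma_1}$ on $\overline{\Gso}$. By \eqref{origin}, it tends to $+\infty$ at the origin, and we set $Y(0)=+\infty$.

Since $\nabla p=-\nabla^2f\,X$, we have $(p-p_2)\nabla Y=\nabla^2f\,(e_2+YX)$, where $e_2=(0,1)$. On the shock, $Y=\frac{\cos\omega}\sigma$ and $e_2+YX=\frac\xi\sigma\tau$. By \eqref{onshock},
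\begin{equation}\label{gradY}
\nabla Y=-\frac{\kappa\xi}{\sigma^2}\Big(\tau+\frac{sG'(\sigma)}{G(\sigma)}n\Big)\qquad\text{on }\Gsh .
\end{equation}
Thus $Y$ satisfies the oblique condition
\begin{equation}\label{oblique}
\bm d\cdot\nabla Y=0\quad\text{on }\Gsh,\qquad \bm d:=n-\frac{sG'(\sigma)}{G(\sigma)}\tau .
\end{equation}

2. By the strong maximum principle and the Hopf lemma, $Y$ has no local extremum in $\Omega\cup\Gsh$ other than the origin. Hence $Y>Y_1$ there. For $c>Y_1$, each component of $\{Y>c\}$ contains a local maximum point, and therefore contains the origin. So $\Omega\cap\{Y>c\}$ is connected.

3. Let $P\in\Gsh$ be a zero of $\partial_\tau Y$, and put $c=Y(P)$. Then $\nabla Y(P)=0$. The first nonzero term in the Taylor series of $Y-c$ at $P$ has degree $k\ge2$. It is harmonic after a linear change of variables, so its gradient vanishes only at $P$. It also satisfies \eqref{oblique}, with $\bm d$ frozen at $P$, on the tangent line. Consequently, the tangent line is not one of its $k$ nodal lines. These lines divide the inner half-plane into $k+1$ sectors of alternating sign.

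Suppose that two of the sectors are positive. Take a short segment from $P$ into each of them. By Step 2, we can join the segments to obtain a Jordan curve in $\{P\}\cup(\Omega\cap\{Y>c\})$. Its interior lies in $\Omega$ and contains the points near $P$ of a negative sector. Then $Y$ has a local minimum in $\Omega$, which is impossible. Hence $k=2$, and the two sectors adjacent to the tangent line are negative. Thus $\partial_\tau^2Y(P)<0$.

4. Every critical point of $Y|_{\Gsh}$ is therefore a nondegenerate maximum, so there is at most one. By \eqref{gradY}, it is $P_2$, and $\kappa\ne0$ elsewhere. At $P_2$, we have $\partial_\tau^2Y=-\kappa\sigma^{-2}\partial_\tau\xi$ and $\partial_\tau\xi>0$. Hence $\kappa(P_2)>0$, and the result follows by continuity.
\end{proof}

By (R3) and $X\cdot n>0$, the angle $\omega$ increases from $-\alpha$ to $\alpha$ along $\Gsh$. Writing $\sigma=h(\omega)$, we conclude that $\cD$ is convex and
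\begin{equation}\label{support}
\overline\cD=\{X:\ X\cdot n(\omega)\le h(\omega)\ \text{ for }|\omega|\le\alpha\},\qquad r_2<h\le\sigma_1=h(\pm\alpha).
\end{equation}
The tangent planes of $f$ along the shock are
$$
\ell_\omega(X)=p_2+G(h(\omega))\big(h(\omega)-X\cdot n(\omega)\big).
$$
We define the \emph{extended potential} by
$$
F=f\ \text{ in }\overline\cD,\qquad F=\min_{|\omega|\le\alpha}\ell_\omega\ \text{ outside }\overline\cD .
$$
It is continuous, $F<p_2$ outside $\overline\cD$, and $f=\max\{F,p_2\}$. The function $(F-p_2)/r$ decreases along each ray. In the notation of \eqref{scaling}, this means that
\begin{equation}\label{mono}
\frac{F_\lambda}{\lambda}\ge\frac{F_{\lambda'}}{\lambda'}+(\lambda-\lambda')p_2\qquad\text{for }\lambda\ge\lambda'>0 .
\end{equation}

\begin{lemma}\label{lemtest}
At every $P\ne0$, the function $F$ is touched from above by an $m$-test function $\varphi$ with $\cQ[\varphi](P)=0$. At every $P\in\cD\setminus\{0\}$, it is also touched from below by such a function.
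\end{lemma}

\begin{proof}
In $\Omega$ and in $\Lambda$, we take $\varphi=F$. Outside $\overline\cD$, we take a minimizing plane $\ell_\omega$.

Next, $F\le f_1=\min\{\ell_\alpha,\ell_{-\alpha}\}$ everywhere. This is clear outside $\Omega$. It follows in $\Omega$ from $\partial_r\big((f-f_1)/r\big)=(p_1-p)/r^2\ge0$. So $f_1$ touches $F$ from above on $\overline\Lambda$.

At $P\in\Gso$, take $\varphi=f_1-(r-r_1)^2$. Then $p_\varphi=r^2$ and $\cQ[\varphi]=2r(r_1-r)$. Since $p>r^2$ in $\Omega$, integration along rays shows that $\varphi\le F$ near $P$.

At $P\in\Gsh$, let $\varphi$ be the analytic extension of $f|_\Omega$. By \eqref{onshock} and Proposition \ref{propconvex}, $\nabla^2\varphi(\tau,\tau)<0$ and $\nabla^2\varphi(\tau,\bm d)=0$ on the shock. The elliptic equation then forces $\nabla^2\varphi(\bm d,\bm d)>0$. Every exterior point near $P$ has the form $X=P'+y\,\bm d(P')$ with $P'\in\Gsh$ and small $y>0$. Taylor's formula gives $\varphi(X)\ge\ell_{\omega(P')}(X)\ge F(X)$.
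\end{proof}

\section{Free Boundary Conditions for Transonic Weak Solutions}\label{sec4}

In this section, $f$ is the potential of a transonic weak solution. Define the closed set
$$
Z=\{X\in\overline\Lambda:\ f(X)=f_1(X)\}.
$$
By \eqref{T} and \eqref{states},
\begin{equation}\label{dich}
p\ge r^2\quad\text{or}\quad p=f=p_2\qquad\text{almost everywhere outside }Z .
\end{equation}

For $\partial V=(p,q)$, we introduce the truncated flux
$$
\tilde A[V]=A[V]-\Big(\frac{(t^{-2}-p)_+^2}{2t^2},\,0\Big)
=\Big(\frac{(p-t^{-2})_+^2}{2t^2}-\frac{q^2}{2t^4}-\frac1{2t^6},\ \frac{pq}{t^4}\Big).
$$
The second expression shows that
\begin{equation}\label{monoA}
(\tilde A[V]-\tilde A[\Phi])\cdot\partial(V-\Phi)\ge\frac{V_t+\Phi_t}{2t^4}\,(V_\theta-\Phi_\theta)^2 .
\end{equation}
For $\Phi=\varphi/r\in C^2$, the function $\cN[\Phi]=\dv_{(t,\theta)}\tilde A[\Phi]+b[\Phi]$ is continuous. It equals $r^5\cQ[\varphi]$ at each point where $\Phi_t\ge t^{-2}$. Its second-order part is
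\begin{equation}\label{principal}
t^{-4}\big((t^2\Phi_t-1)_+\Phi_{tt}+\Phi_t\Phi_{\theta\theta}\big).
\end{equation}
All integrals in this section are taken with respect to $\dd t\,\dd\theta$.

\begin{lemma}\label{lemint}
Let $P\notin Z\cup\{0\}$, and assume that $f(P)\ne p_2$ or $|P|<r_2$. Let $\varphi$ be an $m'$-test function at $P$ with $\varphi(P)=f(P)$.
\begin{enumerate}[\rm(i)]
\item If $f\le\varphi$ near $P$ and $m'\ge m$, then $p_\varphi(P)\ge|P|^2$ and $\cQ[\varphi](P)\ge0$.
\item If $f\ge\varphi$ near $P$ and $m'\le m$, then $p_\varphi(P)\ge|P|^2$ and $\cQ[\varphi](P)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\in L$, we replace $f$ by $f+\frac m2|\xi|$ and $\varphi$ by $\varphi+\frac{m'}2|\xi|$, which preserves their order. We may thus assume that \eqref{eqV} holds near $P$ and that $\Phi=\varphi/r$ is $C^2$. After adding a quartic term to $\Phi$, we may also assume that $P$ is the only contact point in a small neighborhood, to which we restrict attention.

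By \eqref{dich}, $V_t\ge t^{-2}$ near $P$, so $A[V]=\tilde A[V]$. If $\Phi_t<t^{-2}$ at $P$, then $V-\Phi$ is strictly increasing in $t$ and has no extremum. Hence $p_\varphi(P)\ge|P|^2$.

In what follows, the upper signs refer to (i) and the lower signs to (ii). Let
$$
\Phi^\eps=\Phi\mp\eps,\qquad W=V-\Phi^\eps,\qquad\zeta=(\pm W)_+ .
$$
Then $0\le\zeta\le\eps$, $\int\zeta>0$, and the support of $\zeta$ shrinks to $P$ as $\eps\to0+$. Testing \eqref{eqV} with $\zeta$ gives
\begin{equation}\label{tested}
\pm\int(A[V]-\tilde A[\Phi])\cdot\partial\zeta=\pm\int\big(b[V]-b[\Phi^\eps]+\cN[\Phi^\eps]\big)\zeta .
\end{equation}
By \eqref{monoA}, the left-hand side is at least $c\int\zeta_\theta^2$, with $c>0$ independent of $\eps$. On the right-hand side,
$$
b[V]-b[\Phi^\eps]=\bm c\cdot\partial W+t^{-4}pW-2t^{-5}W_\theta^2,
$$
where $\bm c=(t^{-4}\Phi^\eps-4t^{-5},\,-4t^{-5}\Phi_\theta)$ is $C^1$. Integrating $\bm c\cdot\partial(\zeta^2)$ by parts, we find
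$$
\Big|\int(b[V]-b[\Phi^\eps])\zeta\Big|\le C\eps\int(\zeta+\zeta_\theta^2).
$$
For small $\eps$, it follows that $\pm\int\cN[\Phi^\eps]\zeta\ge-C\eps\int\zeta$. Dividing by $\int\zeta$ and letting $\eps\to0$, we obtain $\pm\cN[\Phi](P)\ge0$.
\end{proof}

\begin{lemma}\label{lembounds}
For large $r$, we have $f=f_1$ in $\overline\Lambda$ and $f=p_2$ outside $\Lambda$. Moreover, $f\ge p_2$ in $\mathbb{R}^2\setminus\{0\}$, and $f>p_2$ in $\overline\Sigma\cap\{r\ge r_2\}$.
\end{lemma}

\begin{proof}
For $r^2>\max\{p_1,\|p\|_\infty\}$, conditions \eqref{T} and \eqref{states} give $f=p_2$ outside $\Lambda$, $f\in\{p_2,f_1\}$ in $\Lambda$, and $f=f_1$ in $\Sigma$. Since $f_1>p_2$ in $\Lambda$, the first assertion follows by connectedness.

For $r\ge r_2$, condition \eqref{T} gives $p\ge p_2$, so $(f-p_2)/r$ is nonincreasing in $r$. This proves the other assertions in that range.

Suppose that $f<p_2$ somewhere in $B_{r_2}\setminus\{0\}$. For small $\eps>0$, the function $f-\eps\ln r$ then has a local minimum in this set. The $0$-test function $\varphi=\eps\ln r+{\rm const}$ has $\cQ[\varphi]=\eps>0$, which contradicts Lemma \ref{lemint}(ii).
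\end{proof}

\begin{lemma}\label{lemfb}
Let $P\notin Z\cup L$, and let $\varphi$ be $C^2$ near $P$. Assume that
$$
f(P)=\varphi(P)=p_2,\qquad\nabla\varphi(P)=-gn,\qquad g>0,\quad|n|=1,\quad\sigma=P\cdot n>0 .
$$
\begin{enumerate}[\rm(i)]
\item If $P\in\overline{\{f>p_2\}}$, and $f\le\varphi$ on this set near $P$, then $g\ge G(\sigma)$.
\item If $f\ge\varphi$ near $P$, then $g\le G(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $y=\varphi/r-V_0$. At $P$, we have $\partial y=j(1,k)$, where $j=g\sigma>0$. Here $k=0$ holds only if $\sigma=|P|$. For $\gamma>0$ and $M\in\mathbb{R}$, put
$$
\Phi=V_0+\gamma y+My^2,\qquad \cH=(\tilde A[\Phi]-A[V_0])\cdot\partial(\Phi-V_0),\qquad p^\gamma=p_2+\gamma j .
$$
By \eqref{RH},
\begin{equation}\label{HP}
\cH(P)=\tfrac12r^4\gamma^2g^2\sigma\big(\gamma g-G(\sigma)\big)-\tfrac12r^2\gamma j\,(r^2-p^\gamma)_+^2 .
\end{equation}
By \eqref{principal}, $\cN[\Phi](P)$ is an affine function of $M$ with slope
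\begin{equation}\label{slope}
2t^{-4}j^2\big((t^2p^\gamma-1)_++p^\gamma k^2\big).
\end{equation}
This slope is positive if $k\ne0$. If $k=0$ and $G(\sigma)>0$, it is positive when $\gamma g$ is close to or larger than $G(\sigma)$, since $p_2+\sigma G(\sigma)=2r^2-p_2>r^2$. If $k=0$ and $G(\sigma)\le0$, it is positive because $p^\gamma>p_2\ge r^2$.

\smallskip
2. We prove (ii). Suppose that $g>G(\sigma)$, and let
$$
\gamma_*=\max\big\{1,\ (|P|^2-p_2)/j\big\}.
$$
For each $\gamma\in(0,\gamma_*)$, we have $V\ge V_0+\gamma y_+$ near $P$. For $\gamma\le1$, this follows from $V\ge V_0+y_+$. For $1<\gamma<\gamma_*$, note that $V>V_0$ on $\{y>0\}$. There \eqref{dich} gives $(V-V_0)_t\ge r^2-p_2\ge\gamma y_t$ near $P$, and we integrate in $t$ from the curve $\{y=0\}$.

Choose $\gamma<\gamma_*$ so close to $\gamma_*$ that \eqref{HP} and \eqref{slope} are positive. Then choose $M$ so large that $\cN[\Phi](P)>0$. The preceding bound, applied with a slightly larger $\gamma$, shows that $\Phi$ touches $V$ from below at $P$.

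We make the contact strict and use \eqref{tested} with the lower signs. On $\{V>V_0\}$, the integrand on the left is at least $c\zeta_\theta^2$, by \eqref{dich} and \eqref{monoA}. Almost everywhere on $\{V=V_0,\ \zeta>0\}$, it equals $\cH$. There $\cH$ is bounded below by a positive constant and $\zeta_\theta$ is bounded. So the left-hand side is again at least $c\int\zeta_\theta^2$. The proof of Lemma \ref{lemint} now gives $\cN[\Phi](P)\le0$, a contradiction.

\smallskip
3. We prove (i). Suppose that $g<G(\sigma)$. Choose $\gamma\in(1,G(\sigma)/g)$ so that \eqref{slope} is positive. Then $\cH(P)<0$. For any $M$, we have $V\le\Phi$ on $\overline{\{V>V_0\}}$ near $P$, because $y\ge0$ on that set. We make this contact strict by adding a quartic term. In a small neighborhood of $P$, define
$$
\Phi^\eps=\Phi-\eps,\qquad\zeta=(V-\Phi^\eps)_+,\qquad\zeta_0=(V_0-\Phi^\eps)_+,\qquad w=\zeta-\zeta_0 .
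$$
Since $V\ge V_0$, we have $w=(V-\max\{V_0,\Phi^\eps\})_+$. The set $S=\{w>0\}$ is open and nonempty, and it shrinks to $P$ as $\eps\to0+$. On $S$, we have $\zeta\le\eps$. Let $S_0=S\cap\{\zeta_0>0\}$.

Subtract the equations for $V$ and $V_0$, and test with $\zeta$ times a cutoff function equal to one near $P$. The integrands vanish almost everywhere outside $S$, so that
$$
\int_S(A[V]-A[V_0])\cdot\partial\zeta=\int_S(b[V]-b[V_0])\zeta .
$$
Since $w$ has compact support, we also have
$$
\int_S(\tilde A[\Phi]-A[V_0])\cdot\partial w=\int_S\big(b[\Phi^\eps]-b[V_0]-\cN[\Phi^\eps]\big)w .
$$
The difference of these identities is
\begin{multline*}
\int_S(A[V]-\tilde A[\Phi])\cdot\partial\zeta-\int_{S_0}\cH\\
=\int_S\big(b[V]-b[\Phi^\eps]+\cN[\Phi^\eps]\big)w+\int_{S_0}(b[V]-b[V_0])\zeta_0 .
\end{multline*}
On $S$, we have $A[V]=\tilde A[V]$. For small $\eps$, we also have $|b[V]|+|b[\Phi^\eps]|+|b[V_0]|\le C_0(1+\zeta_\theta^2)$ there. The constant $C_0$ does not depend on $M$, since $\partial\Phi(P)$ does not. By \eqref{monoA} and $\cH(P)<0$,
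$$
(c-C\eps)\Big(\int_S\zeta_\theta^2+|S_0|\Big)\le\int_S\big(C_0+\cN[\Phi^\eps]\big)w .
$$
Fix $M$ so negative that $\cN[\Phi](P)<-C_0$. For small $\eps$, the right-hand side is negative and the left-hand side is not. This is a contradiction.
\end{proof}

\section{Comparison Principle and Uniqueness}\label{sec5}

In this section, $f$ is the potential of a transonic weak solution with parameters $(p_1,p_2,\alpha)$. Quantities with a hat belong to a regular solution with parameters $(\hat p_1,\hat p_2,\hat\alpha)$. In particular, $\hat F$ is its extended potential.

\subsection{The upper bound}

\begin{proposition}\label{propup}
Let $\rho>r_1$ and $K=\big(\overline{B_\rho}\cap\overline{\{f>p_2\}}\big)\setminus\{0\}$. Assume that $\hat p_2\ge p_2$, $\hat m\ge m$, and $f\le\hat F$ on $K\cap(Z\cup\partial B_\rho)$. Then $f\le\hat F$ on $K$, and hence $f\le\hat f$ in $B_\rho\setminus\{0\}$.
\end{proposition}

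\begin{proof}
1. Suppose that $f>\hat F$ at some point of $K$. For small $\eps>0$, let
\begin{equation}\label{keps}
k_\eps=\eps r+\eps^2\chi(r)\ln r .
\end{equation}
Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ near zero, and $\chi=0$ for $r\ge\rho_0$, where $\rho_0<1$. Let $\lambda_\eps$ be the smallest $\lambda\ge1$ such that $f+k_\eps\le\hat F_\lambda$ on $K$. By \eqref{mono}, it exists and is bounded by a number $\bar\lambda$ independent of $\eps$ and $\chi$.

Since $D\hat F=\hat f-\hat p\to0$ at the origin, we can fix $\rho_0$ so small that
\begin{equation}\label{core}
\overline{B_{\rho_0}}\subset\lambda\hat\Omega,\qquad |D\hat F_\lambda|\le\frac{p_2}4\ \text{ in }B_{\rho_0}
\end{equation}
for $1\le\lambda\le\bar\lambda$. Along a sequence $\eps\to0$, we have $\lambda_\eps\to\lambda_0$ and $f\le\hat F_{\lambda_0}$ on $K$. Hence $\lambda_0>1$. Since $k_\eps\to-\infty$ at the origin, the minimality of $\lambda_\eps$ gives a point $P_\eps\in K$ at which $f+k_\eps=\hat F_{\lambda_\eps}$. We may assume that $P_\eps\to P_0$.

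\smallskip
2. We claim that $P_\eps\notin Z\cup\partial B_\rho$ and $f(P_\eps)>p_2$ for small $\eps$. If $P_0=0$, this follows from $f(P_\eps)\ge\hat F_{\lambda_\eps}(P_\eps)-\eps\rho$ and $\hat F(0)>\hat p_2$.

If $P_0\ne0$, then $f(P_0)=\hat F_{\lambda_0}(P_0)$. By \eqref{mono} and the hypothesis, $P_0\notin Z\cup\partial B_\rho$. Suppose that $f(P_0)=p_2$. Since $p_2<\lambda_0^2\hat p_2$, the point $P_0/\lambda_0$ lies outside the closure of $\hat\cD$. Thus $P_0\notin L$, and a rescaled plane $(\hat\ell_\omega)_{\lambda_0}$ touches $\hat F_{\lambda_0}$ from above at $P_0$. With $\sigma_0=\lambda_0\hat h(\omega)$, we have $\sigma=P_0\cdot n(\omega)>\sigma_0$. The slope of the plane is
$$
g=2\Big(\sigma_0-\frac{\lambda_0^2\hat p_2}{\sigma_0}\Big)<G(\sigma_0)<G(\sigma).
$$
This contradicts Lemma \ref{lemfb}(i), and the claim follows.

\smallskip
3. Let $\varphi$ be the $(\lambda_\eps\hat m)$-test function from Lemma \ref{lemtest} that touches $\hat F_{\lambda_\eps}$ from above at $P_\eps$. Then $\psi=\varphi-k_\eps$ touches $f$ from above. Lemma \ref{lemint}(i) gives $p_\psi>0$ and $\cQ[\psi]\ge0$ at $P_\eps$.

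If $|P_\eps|\ge\rho_0$, then $\cQ[\psi]=-\eps p_\psi/r<0$ at $P_\eps$. If $|P_\eps|<\rho_0$, then $\varphi=\hat F_{\lambda_\eps}$, and $\Delta\varphi$ is bounded off $L$ by \eqref{poisson}. At $P_\eps$, the quantity $p_\psi=f-D\varphi+Dk_\eps$ is bounded and at least $p_2/2$, by \eqref{core}. Formula \eqref{Q} then gives
$$
\cQ[\psi]=-\frac{\eps p_\psi}{r}+O\big(\eps^2(1+|\ln r|)\big)<0\qquad\text{at }P_\eps
$$
for small $\eps$. Both cases are contradictory.
\end{proof}

When the two sets of parameters coincide, Lemma \ref{lembounds} shows that the hypotheses of Proposition \ref{propup} hold for all large $\rho$. In that case,
\begin{equation}\label{upper}
f\le\hat f\qquad\text{in }\mathbb{R}^2\setminus\{0\}.
\end{equation}

\subsection{The lower bound}

In the rest of this section, $(\hat p_1,\hat p_2,\hat\alpha)=(p_1,p_2,\alpha)$.

\begin{lemma}\label{lemgrad}
The function $\hat f$ is even in $\xi$. At each $X\in\hat\cD\setminus L$, we have $\nabla\hat f=-gn$ with $g>0$ and $|n|=1$. If $X\cdot n>0$, then $g\ge G(X\cdot n)$.
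\end{lemma}

\begin{proof}
The reflection of a regular solution in the $\eta$--axis is a regular solution with the same parameters. Applying \eqref{upper} to $\hat f$ and its reflection, in both orders, proves the symmetry.

In $\Lambda\cup\Gso$, we have $g=g_1$ and $X\cdot n=N(X)\le\sigma_1$. By symmetry and continuity, it remains to consider $\Omega^+=\hat\Omega\cap\{\xi>0\}$.

The map $\bm w=(w_1,w_2)=-\nabla\hat f$ is open on $\Omega^+$. Indeed, the gradient of a solution of a planar elliptic equation $a_{ij}\partial_{ij}v=0$ is, up to a reflection, locally quasiregular. It is therefore constant or open; see \cite{AIM} and \cite[Chapter 12]{GT}. By \eqref{origin}, $w_2\to-\infty$ at the origin. Hence $\bm w$ is not constant, and $w_2$ is bounded above on $\Omega^+$.

The map is continuous up to $\partial\Omega^+\setminus\{0\}$, with the following values. By symmetry, $w_1=0$ on the negative $\eta$--axis and $w_1=\frac m2$ on $L$. On the sonic arc, $w_1=\frac m2$ as well. The shock is mapped onto the simple arc
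$$
\{G(\hat h(\omega))\,n(\omega):\ 0\le\omega\le\alpha\}.
$$
By \eqref{support}, this arc runs inside the strip $\{0<w_1<\frac m2\}$ from one side to the other.

The arc and the two sides of the strip divide the plane into four components. The open set $\bm w(\Omega^+)$ has no boundary point in any of them, so it contains each component that it meets. Three of the components are unbounded above in $w_2$ and are therefore omitted. Thus $\bm w(\Omega^+)$ lies in the closure of the fourth component. There $\bm w=gn(\omega)$ with $0\le\omega\le\alpha$ and $g\ge G(\hat h(\omega))>0$. Since $X\cdot n(\omega)\le\hat h(\omega)$ by \eqref{support}, the lemma follows.
\end{proof}

\begin{proposition}\label{proplow}
We have $f\ge\hat f$ in $\mathbb{R}^2\setminus\{0\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lembounds}, it suffices to prove that $f\ge\hat F$ in $\overline{B_\rho}\setminus\{0\}$ for large $\rho$. This inequality holds on $Z\cup\partial B_\rho$. Suppose that it fails at some other point.

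Take $k_\eps$ as in \eqref{keps}. Let $\lambda_\eps$ be the largest $\lambda\le1$ such that $\hat F_\lambda\le f-k_\eps$ in $\overline{B_\rho}\setminus\{0\}$. Since $f\ge p_2$ and $\hat F_\lambda\le\lambda^2p_1+\lambda g_1\rho$, we have $\lambda_\eps\ge\underline\lambda>0$ for small $\eps$, independently of $\chi$. Fix $\rho_0$ so that \eqref{core} holds for $\underline\lambda\le\lambda\le1$. As before, along a sequence $\eps\to0$, we have $\lambda_\eps\to\lambda_0<1$, and there are contact points $P_\eps\ne0$ with $P_\eps\to P_0$.

If $P_0\ne0$, then $\hat F_{\lambda_0}$ touches $f$ from below at $P_0$. Hence $X_0=P_0/\lambda_0\in\hat\cD$. By \eqref{mono}, $\hat F(P_0)>f(P_0)$, so $P_0\notin Z\cup\partial B_\rho$.

Suppose that $f(P_0)=p_2$ and $|P_0|\ge r_2$. Then $P_0\notin\overline\Sigma$, by Lemma \ref{lembounds}. Write $\nabla\hat f(X_0)=-gn$ and $\sigma=X_0\cdot n$. If $X_0\in\hat\Omega$, then
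$$
g\sigma=\hat p(X_0)-\hat f(X_0)>|X_0|^2-p_2/\lambda_0^2\ge0 .
$$
Otherwise, $\sigma=N(X_0)>0$. In both cases, Lemma \ref{lemgrad} and $\lambda_0<1$ give
$$
|\nabla\hat F_{\lambda_0}(P_0)|=\lambda_0g\ge\lambda_0G(\sigma)>G(\lambda_0\sigma)=G(P_0\cdot n).
$$
With the lower test function from Lemma \ref{lemtest}, this contradicts Lemma \ref{lemfb}(ii).

Therefore $f(P_0)>p_2$ or $|P_0|<r_2$. For small $\eps$, Lemma \ref{lemint} applies at $P_\eps$, and $P_\eps/\lambda_\eps\in\hat\cD$. Let $\varphi$ be the $(\lambda_\eps m)$-test function that touches $\hat F_{\lambda_\eps}$ from below at $P_\eps$. Then $\psi=\varphi+k_\eps$ touches $f$ from below, so $p_\psi>0$ and $\cQ[\psi]\le0$ at $P_\eps$. The computation in Step 3 of Proposition \ref{propup}, with the sign of $k_\eps$ reversed, gives $\cQ[\psi](P_\eps)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the uniqueness and of {\rm(i)--(ii)} in Theorem {\rm\ref{main}}]
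A regular solution exists by Theorem \ref{thmCWZ}. By \eqref{upper} and Proposition \ref{proplow}, every transonic weak solution with the same $(p_1,p_2,\alpha)$ has the same potential. By \eqref{pu}, the potential and $\uu_0$ determine the solution. Together with Lemma \ref{lemgrad}, this proves the uniqueness and (i).

Assertion (ii) follows from Lemma \ref{lemreg} and Proposition \ref{propconvex}. Analyticity of $p$ at the origin follows from the elliptic equation $\Delta p=(D+1)D\ln p$.
\end{proof}

\section{Stability and the Singularity of the Velocity}\label{sec6}

\begin{proof}[Proof of Theorem {\rm\ref{main}(iii)}]
By compactness, it suffices to consider small $\delta$.

\smallskip
1. Let $\lambda'=\min\{1,r_1/\hat r_1\}$ and $X\in\overline\Lambda\cap\overline{B_\rho}$. Then $|X/\lambda'|\ge\hat r_1$. By \eqref{Lambda}, there are two possibilities. The point $X/\lambda'$ may lie in the closure of $\hat\Lambda$, where $\hat F=\hat f_1$. Otherwise, it lies outside $\hat\cD$ and within distance $C\delta$ of a planar shock, on which the $\hat g_1$--Lipschitz functions $\min_\omega\hat\ell_\omega$ and $\hat f_1$ agree. In both cases, $\hat F_{\lambda'}(X)\ge f_1(X)-C\delta$.

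By \eqref{mono}, we can choose $\lambda=1+C_1\delta$ such that
$$
\hat F_\lambda\ge f_1\ \text{ on }\overline\Lambda\cap\overline{B_\rho},\qquad\lambda^2\hat p_2\ge p_2,\qquad\lambda\hat m\ge m .
$$
The function $\hat F_\lambda$ is the extended potential of a regular solution with the rescaled parameters. Proposition \ref{propup} gives $f\le\hat f_\lambda$ in $B_\rho$. Since $\partial_\lambda\hat f_\lambda=\lambda(\hat f+\hat p)(\cdot/\lambda)$ is bounded, we obtain $f\le\hat f+C\delta$. Exchanging the two solutions proves the bound for $f-\hat f$ in \eqref{stab1}.

\smallskip
2. Since $\cD=\{f>p_2\}$, Step 1 shows that the positive quantity $\min R^2-p_2$ is lower semicontinuous in the parameters. It therefore has a positive lower bound on $\mathcal C$.

Suppose that $R_\rho(\theta)<\hat R_\rho(\theta)$. Between these two radii, $\hat p-\hat p_2\ge\min\{r^2,\hat p_1\}-\hat p_2\ge c>0$. Integration along the ray gives
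$$
\hat f-\hat p_2\ge c\big(\hat R_\rho(\theta)-R_\rho(\theta)\big)\qquad\text{at }r=R_\rho(\theta).
$$
At this point, $f=p_2$. By Step 1, this completes the proof of \eqref{stab1}.

\smallskip
3. By (R3), the field $\nabla f+X\ln p$ has no jump across $\Gso$. Its jump across $\partial\cD$ is uniformly bounded. Hence \eqref{poisson} shows that $\Delta f+D\ln p$ is a measure whose mass in $B_{\rho+1}$ is bounded uniformly on $\mathcal C$; here we use the convexity of $\cD$.

Put $w=f-\hat f$, $z=p-\hat p$, and $l=\ln p-\ln\hat p$. Take a cutoff function $0\le\chi\le1$ that is supported in $B_{\rho+1}$ and equal to one on $B_\rho$. We test the difference of the two equations with $\chi w$. By \eqref{stab1} in $B_{\rho+1}$, we have $w=O(\delta)$ and $Dw=-z+O(\delta)$. Since $\nabla w$ is bounded outside $B_\rho$, we obtain
\begin{equation}\label{energy}
\int\chi\big(|\nabla w|^2-zl\big)\,\dd X\le C\delta .
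\end{equation}

In $\Omega\cap\hat\Omega$, write $zl=z^2/\tilde p$. The logarithmic mean $\tilde p$ satisfies $\tilde p\ge\sqrt{p\hat p}\ge r^2+c|z|$. Since $z^2\le r^2|\nabla w|^2+C\delta$, it follows that
$$
|\nabla w|^2-zl\ge c|z|\,|\nabla w|^2-C\delta\ge c'|z|^3-C\delta .
$$
In the rest of $B_{\rho+1}$, we have $|z|\le\delta$ outside a set of area $O(\delta)$, by \eqref{stab1}. Hence \eqref{energy} gives $\int\chi|z|^3\,\dd X\le C\delta$. Using \eqref{energy} once more, we obtain $\int\chi|\nabla w|^2\,\dd X\le C\delta^{2/3}$.

Finally, $\uu-\uu_0=g_1\nabla N_--\nabla f$, and the first term changes by $O(\delta^{1/2})$ in $L^2(B_\rho)$. This proves \eqref{stab2}.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem {\rm\ref{main}}]
By symmetry, $p_\xi(0)=0$. So (iv) follows from \eqref{origin} and \eqref{pu}.

Now let $U$ be any weak solution with $\operatorname{ess\,inf}p>0$, and suppose that $\uu$ is bounded near the origin. By \eqref{pu}, $f$ is Lipschitz there and $p=f(0)+O(r)$. In particular, $f(0)>0$. Along a sequence $\eps\to0$, the functions $(f(\eps X)-f(0))/\eps$ converge locally uniformly to a Lipschitz function $f_*$ on $\mathbb{R}^2$, and their gradients converge weakly-$*$. By \eqref{ss},
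$$
\dv\big((p\uu)(\eps X)\big)=\eps D\big(E(\eps X)\big)\to0\qquad\text{in distributions}.
$$
Hence $\dv(\bm a-\nabla f_*)=0$, and \eqref{diva} gives $\Delta f_*=-m\delta_L$. Differentiating in $\eta$, we find that $\partial_\eta f_*+\frac m{2\pi}\ln r$ is harmonic in $\mathbb{R}^2$. Since $m>0$, this contradicts the boundedness of $\partial_\eta f_*$ near the origin.
\end{proof}

\end{document}
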